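\documentclass[final]{siamltex}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\def\norm#1{\lVert#1\rVert}

\title{A stability barrier for alternating direction schemes in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Peaceman--Rachford scheme is unconditionally stable for any two dissipative operators, and hence for the heat equation on every planar domain. We prove that it has no three-dimensional counterpart. Consider any consistent one-step alternating direction scheme that preserves steady states and follows each explicit evaluation by a line solve. In dimension three or higher, such a scheme is exponentially unstable for the heat equation on some finite union of boxes, whatever its parameters and its number of stages. For the Douglas--Rachford, Douglas, modified Craig--Sneyd and Hundsdorfer--Verwer schemes, and for multistep variants, two boxes suffice. There we determine the asymptotics of the spectral radius, which shows that these schemes need a step size restriction of the same order as the explicit Euler method. With the seven-point Laplacian, the second order Douglas scheme also fails to be unconditionally stable on every bounded smooth domain, the ball included.
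\end{abstract}

\begin{keywords}
alternating direction schemes, Peaceman--Rachford scheme, Douglas scheme, unconditional stability, noncommuting operators, heat equation
\end{keywords}

\begin{AMS}
65M12, 65M06, 65F10
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{A STABILITY BARRIER FOR ADI SCHEMES}{A STABILITY BARRIER FOR ADI SCHEMES}

\section{Introduction}\label{sec:intro}

Diffusion problems in $d$ space dimensions lead to stiff evolution equations
\begin{equation}\label{eq:evolv}
\dot u=Au+f,\qquad A=A_1+\dots+A_d,\qquad u(0)=\eta,
\end{equation}
where the difference operator $A_j$ acts in the $j$th coordinate only. Alternating direction implicit (ADI) schemes advance the solution by solving tridiagonal systems along grid lines. The prototype, with step size $h$, is
\begin{equation}\label{eq:ADI}
(I-\theta hA_1)\cdots(I-\theta hA_d)(u^{n+1}-u^n)=h(Au^n+f).
\end{equation}
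For $\theta=1/2$ this is the Peaceman--Rachford scheme \cite{PEA} if $d=2$ and the Douglas scheme \cite{DOU} if $d=3$. The choice $\theta=1$ gives the Douglas--Rachford scheme \cite{DR}. In contrast to the Lie and Strang splittings, \eqref{eq:ADI} leaves the steady state of \eqref{eq:evolv} fixed for every $h$. Its appeal is that a step costs about as much as an explicit one, while $h$ is supposed to be independent of the mesh width $\delta$.

For two operators this is fully justified. The time stepping operator of the Peaceman--Rachford scheme is similar to a product of two contractions, whether or not the operators commute. This fact underlies the convergence theory of Lions and Mercier \cite{LIO}, the error bounds of Hundsdorfer and Verwer \cite{HV1}, and the analysis by Hansen and Henningsson \cite{HH}, which allows for unbounded dissipative nonlinearities and is the starting point of this paper. For $d\geq3$ the classical proofs of unconditional stability rely on commutativity \cite{DOU,DG,DR}. So do the studies of the scalar test equation \cite{HW,HUN,HV2} and the maximum norm estimates in \cite{GHH,GH}. Energy estimates for factorized schemes with variable coefficients go back to D'yakonov \cite{DYA}. Variants intended for complex geometries are proposed in \cite{AKM,ZHY}, and the stability analysis in \cite{ZHY} is again by Fourier modes.

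There are also negative results for three abstract operators. The three-block ADMM may diverge \cite{CHE}, and Ryu \cite{RYU} has shown that no splitting which uses each resolvent once and does not enlarge the state space converges for all triples of maximal monotone operators. In such arguments the operators may be chosen freely. They leave open the question raised by \cite{DOU,DR}: is \eqref{eq:ADI}, or any other scheme of its kind, unconditionally stable for the \emph{heat equation} on general three-dimensional domains? We know of no previous proof or disproof.

The purpose of this paper is to show that the answer is no. In \S\ref{sec:barrier} we prove that every scheme in a class with arbitrarily many stages is unstable on some finite union of boxes. In \S\ref{sec:douglas} we show that the standard schemes already fail on a cube attached to a slab, where the spectral radius of \eqref{eq:ADI} behaves like
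\begin{equation*}
\frac{1}{32\sqrt\theta}\,\frac{\sqrt h}{\delta},
\end{equation*}
and that the Douglas scheme fails on every bounded smooth domain. The main proof uses two familiar devices, the selection of a longest reduced word and the expansion of a trace over closed paths. The new ingredient is a domain shaped after that word.

\section{Problem setting}\label{sec:set}

Let $\Omega\subset\RR^d$ be bounded and open, and let $\delta=1/N$, where $N$ is a positive integer. The nodes are the points of $\Omega_\delta=\Omega\cap\delta\ZZ^d$. Grid functions are extended by zero, and $(\cdot,\cdot)$ and $\norm{\cdot}$ denote the Euclidean inner product and norm. The heat equation with homogeneous Dirichlet conditions corresponds to
\begin{equation}\label{eq:Aj}
(A_jv)(x)=\delta^{-2}\bigl(v(x+\delta e_j)-2v(x)+v(x-\delta e_j)\bigr),\qquad x\in\Omega_\delta.
\end{equation}
Each $A_j$ is symmetric and negative definite. A \emph{$j$-line} is a maximal set of consecutive nodes in direction $j$, and every function of $A_j$ acts separately on each $j$-line. A \emph{box} is a product of bounded open intervals. We write $\rho$ for the spectral radius and $c,C$ for positive constants.

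A linear one-step scheme for \eqref{eq:evolv}, with $f$ constant in time, reads $u^{n+1}=Su^n+hMf$. It preserves the steady state for every $f$ precisely when
\begin{equation}\label{eq:S}
S=I+hMA.
\end{equation}
We call $(I-\theta hA_j)^{-1}$, with any $\theta\in\CC\setminus(-\infty,0]$, a \emph{solve} in direction $j$, and $hA_j$ an \emph{explicit factor}. The schemes to be considered are the following.

{\sc Assumption 1.}
\emph{The operator $S$ has the form \eqref{eq:S}, where $M$ is a finite linear combination of products of solves and explicit factors. Each product begins and ends with a solve and has no two explicit factors next to each other. The coefficients and the parameters $\theta$ do not depend on $\Omega$, $\delta$ or $h$, and $M$ is a nonzero multiple of $I$ when $h=0$.}

The condition on the products says that every explicit evaluation in $hMA$ is followed by a solve. The last condition follows from consistency. Apart from \eqref{eq:ADI}, the class contains the modified Craig--Sneyd and Hundsdorfer--Verwer schemes and the AMF-W methods with any number of stages; see \cite{GHH,HW,HV2}. The parameter $\theta$ may change from one solve to the next, and the directions may be visited in any order.

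As our results are negative, we use a generous notion of stability. A scheme is \emph{unconditionally stable on $\Omega$} if there are $h_0,C,k>0$ such that
\begin{equation}\label{eq:stab}
\norm{S^n}\leq C\delta^{-k}\qquad\text{for all $\delta$, all $h\leq h_0$ and all $nh\leq1$.}
\end{equation}
This permits the loss of any fixed number of derivatives, and it does not depend on which discrete Lebesgue or Sobolev norm is used. The Peaceman--Rachford scheme satisfies $\norm{S^n}\leq\norm{I-\frac h2A_2}\leq1+2h\delta^{-2}$ on every planar domain; see \cite[\S3]{HH}.

\section{Preliminaries}\label{sec:prel}

Throughout, we write
\begin{equation*}
a_j=-hA_j,\qquad a=a_1+\dots+a_d\qquad\text{and}\qquad T_j=-\delta^2A_j.
\end{equation*}
Let $\Rat$ be the span of the functions $t\mapsto(t+\zeta)^{-k}$ with $k\geq1$ and $\zeta\in\CC\setminus(-\infty,0]$. By partial fractions, $\Rat$ is closed under multiplication.

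A \emph{move} has a direction in $\{1,\dots,d\}$ and is either \emph{long} or \emph{short}. A \emph{pattern} is a finite sequence of moves that begins and ends with a long move, and in which neighbours have different directions and are not both short. Let the pattern $\sigma$ have the directions $j_1,\dots,j_m$, and attach a function $\phi_s\in\Rat$ to each long move $s$. We put
\begin{equation*}
\sigma[\otimes_s\phi_s]=X_1\cdots X_m,\qquad
X_s=\begin{cases}\phi_s(a_{j_s})&\text{if $s$ is long},\\ a_{j_s}&\text{if $s$ is short},\end{cases}
\end{equation*}
and extend this linearly to the corresponding tensor power of $\Rat$. The factors $\phi_s(a_{j_s})$ will also be called solves.

\begin{lem}\label{lem:normal}
Under Assumption 1, $M$ is a finite sum $\sum_\sigma\sigma[\Psi_\sigma]$, where the tensors $\Psi_\sigma$ are independent of $\Omega$, $\delta$ and $h$.
\end{lem}

\begin{proof}
Whenever $a_j$ stands next to a solve in direction $j$, apply the identity $\theta a_j(I+\theta a_j)^{-1}=I-(I+\theta a_j)^{-1}$. The other neighbour of $a_j$ is also a solve. Hence both resulting products are again of the kind described in Assumption 1, and they have one explicit factor fewer. When this process has terminated, merge adjacent solves of equal direction.
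\end{proof}

Let $T^{(n)}=\operatorname{tridiag}(-1,2,-1)$ be of order $n-1$. If $\lambda>0$ and $2\sinh(\alpha/2)=\sqrt{\zeta/\lambda}$, then
\begin{equation}\label{eq:green}
\bigl[(\zeta I+\lambda T^{(n)})^{-1}\bigr]_{i,n-k}
=\frac{\sinh(i\alpha)\sinh(k\alpha)}{\lambda\sinh(\alpha)\sinh(n\alpha)},\qquad i+k\leq n.
\end{equation}
Apply this, with $\lambda=h\delta^{-2}$, to a $j$-line that fills an interval of length $L$. Take two nodes at distances $y$ and $y'$ from opposite ends of the interval, with $y+y'<L$. As $\delta\to0$, the corresponding entry of $(\zeta I+a_j)^{-1}$ is
\begin{equation}\label{eq:kernel}
\delta\Bigl(\frac{\sinh(\beta y)\sinh(\beta y')}{h\beta\sinh(\beta L)}+o(1)\Bigr),\qquad\beta=\sqrt{\zeta/h}.
\end{equation}
The convergence is uniform in $y,y'$ and locally uniform in $\zeta$. We may therefore differentiate with respect to $\zeta$, which gives the entries of $\phi(a_j)$ for all $\phi\in\Rat$.

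The behaviour of \eqref{eq:kernel} for $h=1$ and small $y,y'$ is described by the linear functional $\kappa_L$ on $\Rat$ defined by
\begin{equation*}
\kappa_L\bigl[(t+\zeta)^{-1}\bigr]=\sqrt\zeta\big/\sinh(L\sqrt\zeta),\qquad\operatorname{Re}\sqrt\zeta>0,
\end{equation*}
and by the $\zeta$-derivatives of this formula.

\begin{lem}\label{lem:sep}
For every nonzero $\Psi\in\Rat^{\otimes l}$ there are $L_1,\dots,L_l>0$ such that $(\kappa_{L_1}\otimes\dots\otimes\kappa_{L_l})\Psi\neq0$.
\end{lem}

\begin{proof}
By treating one factor at a time, we may assume that $l=1$. Expanding $1/\sinh$ in a geometric series gives
\begin{equation*}
\kappa_L\Psi=2\sum_{k\text{ odd}}F(kL),\qquad F(L)=\sum_\zeta p_\zeta(L)\,\ee^{-L\sqrt\zeta}.
\end{equation*}
Here $-\zeta$ runs over the poles of $\Psi$, and the polynomial $p_\zeta\neq0$ has degree one less than the order of the pole. Thus $F$ decays exponentially and is not identically zero. If $\kappa_L\Psi$ vanished for all $L$, M\"obius inversion over the odd integers would give $F=0$.
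\end{proof}

\begin{lem}\label{lem:polygon}
Consider a periodic sequence of segments, each with a given positive length and coordinate direction, and suppose that at least two directions occur. For every $p\geq2$, some $4p$ consecutive periods can be oriented and joined, in their given order, to form a simple closed polygon in $\RR^d$.
\end{lem}

\begin{proof}
Fix a direction $i$ that occurs. Call the segments in this direction horizontal and all the others vertical, and start with a horizontal segment whose predecessor is vertical. Divide the $4p$ periods into four quarters. In these, give the horizontal and the vertical segments the signs $(+,+)$, $(-,+)$, $(-,-)$ and $(+,-)$, respectively. The resulting polygon is closed.

Let $H$ and $V$ be the horizontal and vertical lengths of one period. Up to a translation, the map $x\mapsto(x_i,\sum_{j\neq i}x_j)$ takes the quarters to monotone staircases that join $(0,-pV)$, $(pH,0)$, $(0,pV)$ and $(-pH,0)$ cyclically. Each staircase starts horizontally and ends vertically. The first and the third therefore lie in opposite open quadrants, except for their end points. The second and the fourth lie in the two remaining closed quadrants and miss the origin, as $p\geq2$. Hence the image is a simple curve, and so is the polygon.
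\end{proof}

\section{Instability of general ADI schemes}\label{sec:barrier}

We can now prove the main result.

\begin{thm}\label{thm:barrier}
Let $d\geq3$ and $0<\gamma<1$, and consider any scheme that satisfies Assumption 1. There is a finite union of boxes $\Omega\subset\RR^d$ and a discrete subset $Z$ of $(0,\infty)$, with $1\notin Z$, such that for every step size $h\notin Z$,
\begin{equation*}
\rho(S)\geq\delta^{-\gamma}\qquad\text{for all sufficiently small $\delta$.}
\end{equation*}
Moreover, there is a connected finite union of boxes on which the scheme is not unconditionally stable.
\end{thm}

The domain is built from a closed chain of tubes that spells out a longest pattern of $M$. A solve carries a grid function through a long tube with a loss that is independent of $\delta$. The explicit factor in \eqref{eq:S} carries it across the face between two tubes, with a gain of order $1/\delta$. For the chain to be constructed, this face must be crossed in a direction that differs from both the first and the last direction of the pattern. This is where $d\geq3$ is needed.

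\begin{proof}
Write $S=I-K$, with $K=Ma$, and represent $M$ as in Lemma~\ref{lem:normal}. A pattern is called \emph{mixed} if its long moves have at least two directions.

\emph{Step 1: A degenerate case.} Suppose that $\Psi_\sigma=0$ for all mixed $\sigma$. On a box the $a_j$ commute, and $M$ has the symbol $M(t)=\sum_jM_j(t)$. Here $M_j$ is a polynomial in the variables $t_i$, $i\neq j$, whose coefficients belong to $\Rat$ as functions of $t_j$. Since $M(0)\neq0$, we may assume that $M_1\neq0$. The polynomial part of $M$ with respect to $t_2$ is $M-M_2$, which is nonzero because it has a pole in $t_1$. Its leading coefficient is a nonzero rational function $r$ of $(t_j)_{j\neq2}$. Choose the side lengths $l_j$ of the box such that $r\bigl((h\pi^2/l_j^2)_{j\neq2}\bigr)\neq0$ for $h=1$, and hence for all but finitely many $h$. The highest mode in direction $2$, combined with the lowest modes in the other directions, gives $\rho(K)\geq c\delta^{-2}$.

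\emph{Step 2: Choice of the moves.} Otherwise, let $m$ be the greatest length of a mixed pattern with $\Psi_\sigma\neq0$. Among these longest patterns, choose one with the fewest short moves, say $b-1$. Append a short move whose direction differs from the first and the last direction of the pattern, and repeat the result periodically. We obtain a sequence of moves with directions $j_s$, period $m+1$ and $b\geq1$ short moves per period. Neighbours still have different directions and are not both short. By Lemma~\ref{lem:sep}, we can assign lengths $L_s$ to the long moves, periodically in $s$, so that $\otimes_s\kappa_{L_s}$ does not annihilate the tensor of the chosen pattern.

A \emph{reading} consists of a short move, modulo the period, and an orientation. The $m$ moves that follow this short move in the given orientation form a pattern $\sigma$. Let $\xi_1,\dots,\xi_{2b}$ be the numbers $(\otimes_s\kappa_{L_s})\Psi_\sigma$ belonging to the $2b$ readings. They are not all zero, so a Vandermonde argument shows that
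\begin{equation}\label{eq:power}
\xi_1^q+\dots+\xi_{2b}^q\neq0,\qquad q=4p,
\end{equation}
for infinitely many $p$. Fix such a $p\geq3$ with $1-d/q>\gamma$. From now on the index $s$ is taken modulo $\Lambda=q(m+1)$.

\emph{Step 3: The chain of tubes.} Lemma~\ref{lem:polygon}, applied to the long moves, gives a simple closed polygon with vertices $z_s$, where $z_s=z_{s-1}\pm L_se_{j_s}$ for a long move and $z_s=z_{s-1}$ for a short one. For a small $\varepsilon>0$, define the junctions
\begin{equation*}
B_s=z_s+\varepsilon\,(I_{s,1}\times\dots\times I_{s,d}),\qquad I_{s,j}\in\{(-1,1),(-1,0),(0,1)\},
\end{equation*}
according to the following rules.
\begin{romannum}
\item If $j\neq j_s$, then $I_{s,j}=I_{s-1,j}$.
\item If $s$ is short and $j=j_s$, then $I_{s-1,j}$ and $I_{s,j}$ are the two half intervals.
\item Between two successive moves in direction $j$ that are both long, $I_{s,j}=(-1,1)$. The same holds if direction $j$ never occurs.
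\end{romannum}
The rules can be met by letting the halves alternate along each run of short moves in direction $j$. If all moves in that direction are short, this is consistent because their number is even.

The tube $U_s$ is the box that has the same ranges as $B_{s-1}$ and $B_s$ in the directions $j\neq j_s$. Its range in direction $j_s$ is the $\varepsilon$-neighbourhood of the interval between the coordinates of $z_{s-1}$ and $z_s$. A short tube thus consists of $B_{s-1}$, $B_s$ and a dividing face. Let $U=\bigcup_sU_s$. We translate the configuration so that all faces lie at irrational coordinates and therefore contain no nodes.

For small $\varepsilon$ and $\delta$ we claim that
\begin{equation}\label{eq:geom}
\begin{gathered}
\text{$U_s\cap U_{s+1}=B_s$, all other pairs of tubes are disjoint,}\\
\text{and any two neighbouring nodes of $U$ lie in a common tube.}
\end{gathered}
\end{equation}
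As the polygon is simple, only tubes that meet at the same vertex need to be examined. Consecutive tubes have different directions. They therefore intersect in $B_s$, and a point of $U_s\setminus B_s$ differs from a point of $U_{s+1}\setminus B_s$ in two coordinates. It remains to consider $U_{s-1}$ and $U_{s+1}$ when $s$ is short. These lie on opposite sides of the dividing face, so neighbouring nodes, one from each, agree in every coordinate $i\neq j_s$. If $i$ is not the direction of both tubes, one of them has the same $i$th range as $U_s$. If it is, the two edges of the polygon leave the vertex in opposite senses, and by rule (iii) the $i$th ranges of the tubes intersect in that of $U_s$. Hence both nodes belong to $U_s$, which proves \eqref{eq:geom}.

By \eqref{eq:geom}, a $j_s$-line that meets $U_s$ is contained in $U_s$ and runs through its whole length. Define a position $\tau\in\RR/\Lambda\ZZ$ on the nodes as follows. On $U_s$ it depends only on the coordinate $j_s$. If $s$ is short, it equals $s-1$ on $B_{s-1}$ and $s$ on $B_s$. If $s$ is long, it equals $s-1$ and $s$ on the two end pieces of length $2\varepsilon$ and is affine in between. Again by \eqref{eq:geom}, $\tau$ is well defined, and it is constant on every $j$-line that does not lie in a tube of direction $j$.

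\emph{Step 4: Closed paths.} The operator $K$ is a sum of \emph{words} $\sigma[\Psi_\sigma]a_i$. Writing out all matrix products, we express $\tr K^q$ as a sum of weights, indexed by $q$ words and a closed path of nodes. The path takes one step for each factor, along a line in the direction of that factor. Each step advances $\tau$ by an amount in $[-1,1]$. We say that the step \emph{crosses} a tube if this amount is $\pm1$. In a long tube, an explicit factor advances $\tau$ only by $\mathcal O(\delta)$.

A mixed word has at most $m+1$ factors and moves $\tau$ by at most $m+1$. A word that is not mixed moves $\tau$ by strictly less than $m+1$ when $\delta$ is small. Indeed, every $\tau$-interval of length $m+1$ contains a subset of measure at least one that belongs to long tubes in directions in which the word has no solve. The same bounds hold for the initial parts of a word. Hence the total advance of a closed path is $0$ or $\pm\Lambda$. In the latter case we call the path \emph{winding}. Let $W_\delta(h)$ be the total weight of the winding paths.

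On a winding path every word must be mixed and have $m+1$ factors, and every factor must cross a tube. A word then crosses exactly $b$ short tubes. Its explicit factors can only cross short tubes, and by Step 2 it has at least $b$ of them. Therefore the explicit factors cross the short tubes and the solves cross the long ones. Consequently, all $q$ words follow the same reading, and each reading occurs with $q$ different starting junctions. The path consists of one node $x_s$ in each $B_s$, with $x_s-x_{s-1}$ parallel to $e_{j_s}$.

To isolate $W_\delta(h)$, select four long tubes whose indices are $\Lambda/4$ apart. For $J\subseteq\{1,2,3,4\}$, let $U^J$ be obtained from $U$ by removing a thin closed slab from the middle of each selected tube with number in $J$. Let $K_J$ be the operator $K$ for the set $U^J$, with all factors extended by zero to the nodes of $U$. A winding path has weight zero unless $J=\emptyset$. Along a closed path that is not winding, $\tau$ stays in an interval of length
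\begin{equation*}
\tfrac12\Lambda+2(m+1)<\tfrac34\Lambda-1.
\end{equation*}
Such a path avoids one of the selected tubes. All lines that meet the slab of this tube are contained in the tube, so the weight of the path is the same whether or not that slab is removed. It follows that
\begin{equation}\label{eq:incl}
W_\delta(h)=\sum_{J\subseteq\{1,2,3,4\}}(-1)^{|J|}\tr K_J^q.
\end{equation}

\emph{Step 5: The weight of the winding paths.} The $j$th coordinate of $x_s$ is constant between two successive moves in direction $j$. If one of these moves is short, the coordinate must be that of the node next to the dividing face. If both are short, the two requirements coincide. In all other cases the coordinate is \emph{free} in an interval of length $2\varepsilon$.

There are $qb$ short moves and $n_1=\Lambda-qb$ long ones. Each long move is followed by a free coordinate unless the next move in its direction is short. The number $n_2$ of free coordinates is thus at least $n_1-qb$. A short move contributes the matrix entry $-h\delta^{-2}$, and a long move contributes an entry given by \eqref{eq:kernel}, with $L=L_s+2\varepsilon$. The sums over the free coordinates are Riemann sums, and we obtain
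\begin{equation}\label{eq:W}
W_\delta(h)=\delta^{-\nu}\bigl(\Theta(h)+o(1)\bigr),\qquad \nu=2qb-n_1+n_2\geq q,
\end{equation}
as $\delta\to0$. Here $\Theta(h)$ is an integral over the free coordinates, and by \eqref{eq:kernel} it is analytic for $h>0$.

For a long move $s$, let $y_s,y_s'\in(0,2\varepsilon)$ be the distances of $x_{s-1}$ and $x_s$ from the nearer ends of $U_s$. In the limit they equal $\varepsilon$ if the coordinate is not free. For $h=1$ and $\phi\in\Rat$, the limit kernel in \eqref{eq:kernel} is $y_sy_s'\,(\kappa_{L_s}\phi+\mathcal O(\varepsilon))$. Summing over the readings and the starting junctions gives
\begin{equation*}
\Theta(1)=(-1)^{qb}\int\Bigl(q\sum_{i=1}^{2b}\xi_i^q+\mathcal O(\varepsilon)\Bigr)\prod_{s\text{ long}}y_sy_s',
\end{equation*}
with a uniform error term. The product is positive. By \eqref{eq:power} we can therefore fix $\varepsilon$ such that $\Theta(1)\neq0$, and then the zero set $Z$ of $\Theta$ is discrete.

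\emph{Step 6: Conclusion.} We have $|\tr K_J^q|\leq C\delta^{-d}\rho(K_J)^q$. For $h\notin Z$ and small $\delta$, \eqref{eq:incl} and \eqref{eq:W} thus yield
\begin{equation*}
\max_J\rho(K_J)\geq c\,\delta^{-1+d/q}.
\end{equation*}
Let $\Omega$ be a union of well separated integer translates of the sixteen sets $U^J$. Since $1-d/q>\gamma$, the first assertion follows.

The finitely many components of $\Omega$ are decoupled for small $\delta$. One of them therefore satisfies $\rho(S)\geq\delta^{-\gamma}$ for a sequence of step sizes $h\to0$, each time for infinitely many $\delta$. As $\norm{S^n}\geq\rho(S)^n$ and $n=\lfloor1/h\rfloor$ is arbitrarily large, \eqref{eq:stab} fails on this component.
\end{proof}

Neither the dimension nor the form \eqref{eq:S} can be dispensed with. The Peaceman--Rachford scheme satisfies Assumption 1 for $d=2$. The Lie scheme $\prod_j(I-hA_j)^{-1}$ is contractive in every dimension, but it does not preserve steady states.

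\section{Instability of the Douglas type schemes}\label{sec:douglas}

The domain in Theorem~\ref{thm:barrier} depends on the scheme. For the schemes in common use, one simple domain serves for all, and the instability can be quantified. Let $d=3$ and $\theta>0$, and put
\begin{equation*}
\lambda=\theta h\delta^{-2},\qquad J_j=(I+\lambda T_j)^{-1},\qquad Q=J_3J_2J_1\qquad\text{and}\qquad K=Qa.
\end{equation*}
We now admit multistep schemes as well.

{\sc Assumption 2.}
\emph{For $f=0$ the scheme reads $u^{n+1}=\sum_{i=1}^kR_i(K,Q)u^{n+1-i}$, where $R_i$ is a fixed noncommutative polynomial of degree $m_i$ in $K$. At least one $m_i$ is positive. Whenever $m_i>0$, the only term of that degree is $c_iK^{m_i}$, with $c_i\neq0$.}

The scheme \eqref{eq:ADI}, the modified Craig--Sneyd scheme \cite{HW} and the Hundsdorfer--Verwer scheme \cite{HV2} have $k=1$, with $R_1$ equal to
\begin{equation*}
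I-K,\qquad I-K+(\tfrac12-\theta)K^2\qquad\text{and}\qquad I-2K+QK+\tfrac12K^2,
\end{equation*}
respectively. The modified Douglas--Gunn scheme of \cite{ZHY} has $\theta=1/2$, $R_1=2I-Q-\frac32K$ and $R_2=Q-I+\frac12K$. For $k>1$ we let $S$ be the block companion matrix of the recursion.

\begin{thm}\label{thm:boxes}
Consider a scheme that satisfies Assumption 2 on the domain
\begin{equation}\label{eq:boxes}
\Omega=\bigl((0,2)\times(-1,0)\times(0,2)\bigr)\cup\bigl((0,1)\times(-1,1)\times(0,1)\bigr),
\end{equation}
and let $\nu=\max_im_i/i$. There are constants $c,C,C_0>0$, depending only on the scheme, such that
\begin{equation*}
c\,(\sqrt h/\delta)^\nu\leq\rho(S)\leq C\,(\sqrt h/\delta)^\nu\qquad\text{whenever}\quad C_0\delta^2\leq h\leq1.
\end{equation*}
For the scheme \eqref{eq:ADI}, $\rho(S)\sim\sqrt h/(32\sqrt\theta\,\delta)$ as $h\to0$ and $h/\delta^2\to\infty$.
\end{thm}

\begin{proof}
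We use the inner product $(w,w')_V=((I+\lambda T_2)w,w')$ and pass to the similar operators $\hat K=J_3^{-1}KJ_3$ and $\hat Q=J_3^{-1}QJ_3$. They satisfy
\begin{equation}\label{eq:forms}
\theta(\hat Kw,w')_V=\lambda\bigl((T_1+T_2+T_3)J_3w,J_1w'\bigr),\qquad(\hat Qw,w')_V=(J_3w,J_1w').
\end{equation}
In particular, $\norm{\hat Q}_V\leq1$. We shall show that $\hat K$ is close to a large multiple of a rank one projection.

The layers with $x_2<0$ consist of $(2N-1)^2$ nodes, and those with $x_2\geq0$ of $(N-1)^2$ nodes. Let $E:\RR^{N-1}\to\RR^{2N-1}$ be the extension by zero. Denote the restrictions of $w$ to the layers $x_2=-\delta$ and $x_2=0$ by $w^-$ and $w^0$, and set $\Gamma w=w^--(E\otimes E)w^0$. Then
\begin{equation*}
T_2=T_2'+\Gamma^{\mathrm T}\Gamma,
\end{equation*}
where the positive semidefinite matrix $T_2'$ accounts for the differences between all other pairs of adjacent layers. It does not couple the two groups of layers, and it commutes with $J_1$ and $J_3$. Furthermore, $\lambda J_1(T_1+T_3)J_3=(I-J_1)J_3+J_1(I-J_3)$. Hence
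\begin{equation}\label{eq:rem}
\bigl|\theta(\hat Kw,w')_V-\lambda(\Gamma J_3w,\Gamma J_1w')\bigr|\leq3\norm{w}_V\norm{w'}_V.
\end{equation}

Let $X=(I+\lambda T^{(2N)})^{-1}$, $Y=(I+\lambda T^{(N)})^{-1}$ and $D=XE-EY$, so that $\norm D\leq2$. Then
\begin{equation}\label{eq:jump}
\begin{split}
\Gamma J_1w&=(X\otimes I)\Gamma w+(D\otimes E)w^0,\\
\Gamma J_3w&=(I\otimes X)\Gamma w+(E\otimes D)w^0.
\end{split}
\end{equation}
With $2\sinh(\alpha/2)=\lambda^{-1/2}$, formula \eqref{eq:green} gives $E^{\mathrm T}D=g\,\psi\psi^{\mathrm T}$, where
\begin{equation*}
g=X_{NN}=\frac{\tanh(N\alpha)}{2\lambda\sinh\alpha}\leq\frac1{2\sqrt\lambda}\qquad\text{and}\qquad\psi_i=\frac{\sinh(i\alpha)}{\sinh(N\alpha)},\quad1\leq i<N.
\end{equation*}
Every node of the layer $x_2=0$ is the midpoint of a $2$-line with $2N-1$ nodes. The compression of $J_2$ to this layer is therefore $gI$. Consequently, for any vector $y$ on the layer, the functional $w\mapsto(w^0,y)$ has $V$-norm $\sqrt g\,\norm y$. In particular, $\sqrt\lambda\,\norm{w^0}\leq\lambda^{1/4}\norm w_V$. We also have $\sqrt\lambda\,\norm{\Gamma w}\leq\norm w_V$.

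Insert \eqref{eq:jump} into \eqref{eq:rem}. The product of the two terms containing $D$ equals
\begin{equation*}
\lambda g^2\,(w^0,\psi\otimes\psi)\,({w'}^0,\psi\otimes\psi),
\end{equation*}
and the other products are bounded by $C\lambda^{1/4}\norm w_V\norm{w'}_V$ for $\lambda\geq1$. Thus there is a $V$-orthogonal projection $\Pi$ of rank one such that
\begin{equation}\label{eq:rank}
\norm{\hat K-\mu\Pi}_V\leq C\lambda^{1/4},\qquad\mu=\theta^{-1}\lambda g^3\norm\psi^4.
\end{equation}

Let $\lambda\to\infty$ with $h\leq1$. Then $\alpha\sim\lambda^{-1/2}$, and $N\alpha\sim(\theta h)^{-1/2}$ is bounded from below. We have $\psi_i\leq\ee^{-(N-i)\alpha}$ for all $i$, and $\psi_i\geq c$ for $N-i\leq c/\alpha$. Hence $g$ is of the exact order $\lambda^{-1/2}$, while $\norm\psi^2$ and $\mu$ are of the exact order $\lambda^{1/2}$. If also $h\to0$, then $g\sim1/(2\sqrt\lambda)$ and $\norm\psi^2\sim\sqrt\lambda/2$, which gives $\mu\sim\sqrt\lambda/(32\theta)$.

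Finally, $\mu^{-\nu}S$ is similar to the block companion matrix with the entries $\mu^{-i\nu}R_i(\hat K,\hat Q)$. By \eqref{eq:rank}, these differ by $o(1)$ from $\tilde c_i\Pi$, where $\tilde c_i=c_i$ if $m_i=i\nu$ and $\tilde c_i=0$ otherwise. The block companion matrix with the entries $\tilde c_i\Pi$ is an orthogonal sum of nilpotent shifts of order $k$ and one companion matrix of the polynomial $z^k-\sum_i\tilde c_iz^{k-i}$. Outside any neighbourhood of zero and of the roots, its resolvent is bounded independently of $N$. A Neumann series and the continuity of the Riesz projections now show that $\mu^{-\nu}\rho(S)$ tends to the largest modulus of a root. This number is positive, and for \eqref{eq:ADI} it equals one.
\end{proof}

For \eqref{eq:ADI} with $\theta\geq1/2$, the restriction $h=\mathcal O(\delta^2)$ is the correct one. Let $P=Q^{-1}$ and $y=Sv-v$. The usual energy identity \cite{SAM} reads
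\begin{equation*}
(aSv,Sv)-(av,v)=-2\bigl((P-\tfrac12a)y,y\bigr).
\end{equation*}
If $\lambda\leq1/8$, then $\norm{P-I-\theta a}\leq7/8$, and the scheme is contractive in the energy norm on every domain.

The faces of \eqref{eq:boxes} lie on grid planes, so Theorem~\ref{thm:boxes} involves no approximation of the boundary. On a curved boundary the grid forms terraces. We show next that, for $\theta=1/2$, a single terrace of height $\delta$ is enough to cause instability.

\begin{thm}\label{thm:smooth}
Consider the Douglas scheme, i.e., \eqref{eq:ADI} with $d=3$ and $\theta=1/2$. There are absolute constants $c_0,C_0>0$ with the following property. Let $\Omega\subset\RR^3$ be any bounded domain with $C^2$ boundary, let $4/3<\gamma<2$, and let $0<\vartheta<\gamma/2-2/3$. If $\delta$ is sufficiently small and $C_0\delta^2\leq h\leq\delta^\gamma$, then
\begin{equation*}
\norm{S^n}\geq\ee^{c_0n}\qquad\text{for}\quad n=\lceil\delta^{-\vartheta}\rceil.
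\end{equation*}
Since $nh\to0$, the scheme is not unconditionally stable on $\Omega$.
\end{thm}

\begin{proof}
We measure lengths in units of $\delta$ and write $|x|=\max_j|x_j|$.

\emph{Step 1: A model terrace.} Let $\tilde S$ be the time stepping operator on the set
\begin{equation*}
G=\{x\in\ZZ^3:x_2\geq1\}\cup\{x\in\ZZ^3:x_2=0,\ x_1+x_3\geq1\}.
\end{equation*}
Consider the functions on $G$ that depend only on $l=x_1+x_3$ and $x_2$, with the $\ell^2$ inner product in these two variables. On this space $T_1=T_3$. Hence $P=(I+\lambda T_1)(I+\lambda T_2)(I+\lambda T_1)$ is symmetric, with $I\leq P\leq(1+4\lambda)^3I$, and
\begin{equation*}
\tilde S=I-2\lambda P^{-1}(2T_1+T_2)
\end{equation*}
is self-adjoint with respect to $(P\cdot,\cdot)$.

Assume that $\lambda\geq1$, and let $\alpha$ be as in the previous proof. Fix a real function $\chi_0\in C_c^2(\RR)$ with $\chi_0(0)=1$. Put $\chi(l)=\chi_0(l/(B\sqrt\lambda))$, where $B\geq1$ will be chosen below, and
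\begin{equation*}
\bar\chi(l)=\chi(l)-\lambda\bigl(\chi(l+1)-2\chi(l)+\chi(l-1)\bigr).
\end{equation*}
Define $v$ by $v(l,1)=2\chi(l)$, by $v(l,0)=\chi(l)-\ee^{-\alpha l}$ for $l\geq1$, and by $v=0$ elsewhere. The function $w=(I+\lambda T_1)v$ then has $w(l,1)=2\bar\chi(l)$, and $w(l,0)=\bar\chi(l)$ for $l\geq1$. For a function $y$ supported in these two rows,
\begin{equation*}
(T_2y,y)=2\norm{y(\cdot,0)-\tfrac12y(\cdot,1)}^2+\tfrac32\norm{y(\cdot,1)}^2.
\end{equation*}
As $|\bar\chi-\chi|\leq CB^{-2}$ and both functions are supported on $\mathcal O(B\sqrt\lambda)$ points, we get
\begin{equation*}
(T_2v,v)-(T_2w,w)\geq2\sum_{l\geq1}\ee^{-2\alpha l}-C\sqrt\lambda/B\geq c\sqrt\lambda,
\end{equation*}
once $B$ is fixed as a large absolute constant. Moreover, $(Pv,v)=\norm w^2+\lambda(T_2w,w)$, where $\norm w^2\leq C\sqrt\lambda$ and $(Pv,v)\leq C\lambda^{3/2}$. If $\lambda$ exceeds an absolute constant, it follows that $\lambda(T_2v,v)\geq(1+c)(Pv,v)$, and so $(P\tilde Sv,v)\leq-(1+2c)(Pv,v)$. The spectral theorem and Jensen's inequality give
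\begin{equation}\label{eq:model}
\norm{\tilde S^nv}\geq(1+4\lambda)^{-3/2}\,\ee^{2c_0n}\norm v
\end{equation}
for all $n$, with an absolute constant $c_0>0$.

\emph{Step 2: Locating the terrace.} Let $R=\lfloor c_1\delta^{-1/3}\rfloor$, $s=2/(8R+1)$ and $\varphi(x)=x_2+s(x_1+x_3)$. Let $x^*$ minimize $\varphi$ over the closure of $\Omega/\delta$. Points with $\varphi(x-x^*)\leq0$ lie outside $\Omega/\delta$. By the interior ball condition, a point at distance $\mathcal O(R)$ from $x^*$ lies inside if $\varphi(x-x^*)>C\delta R^2$. We choose $c_1=c_1(\Omega)$ so small that $C\delta R^2<s/4$.

Since $\varphi(1,0,0)=s$ and $\varphi(-4R,1,0)=s/2$, there is a point $z\in\ZZ^3$ at distance $\mathcal O(R)$ from $x^*$ with $-3s/4\leq\varphi(z-x^*)\leq-s/4$. For $x\in\ZZ^3$ with $|x|\leq R$, the value $\varphi(z+x-x^*)$ is at least $s/4$ if $x\in G$, and negative otherwise. After moving the origin to $z$, the set of nodes therefore coincides with $G$ on the cube $|x|\leq R$.

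\emph{Step 3: Localization.} We use exponential weights in the manner of \cite{COM}. All operators are regarded as acting on functions on $\ZZ^3$, by restriction and extension by zero. Let $\omega$ be a function that changes by at most one between neighbours, and put $\norm y_\omega=\sup\ee^{\alpha\omega/2}|y|$. By the maximum principle, the entries of $J_j$ along any line lie between $0$ and the entries $\tanh(\alpha/2)\,\ee^{-\alpha|i-i'|}$ for the infinite line. Hence $\norm{J_j}_\omega\leq\tanh(\alpha/2)\coth(\alpha/4)\leq2$, and both $S$ and $\tilde S$ have $\omega$-norm at most $C\lambda$. The choice $\omega=\max\{|l|,|x_2|\}$ yields
\begin{equation}\label{eq:decay}
|\tilde S^nv|\leq(C\lambda)^n\,\ee^{-\alpha\max\{|l|,|x_2|\}/2}.
\end{equation}

Let $\tilde J_j$ be the solve on $G$. For bounded $y$, the difference $(J_j-\tilde J_j)y$ satisfies the homogeneous difference equation at the nodes with $|x|<R$. By the maximum principle, it is bounded there by $4\ee^{-\alpha(R-|x|)}\sup|y|$. The remaining factors of $S$ and $\tilde S$ agree for $|x|<R$. With $\omega=-|x|$ we obtain $\norm{(S-\tilde S)y}_\omega\leq C\lambda\ee^{-\alpha R/2}\sup|y|$, and a telescopic sum gives
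\begin{equation}\label{eq:local}
|S^nv-\tilde S^nv|\leq(C\lambda)^n\,\ee^{-\alpha R/4}\qquad\text{for}\quad|x|\leq R/2.
\end{equation}

As $h\leq\delta^\gamma$, we have $\alpha R\geq c\,\delta^{-(\gamma/2-2/3)}$, and hence $n\log(C\lambda)=o(\alpha R)$. The right-hand side of \eqref{eq:local} thus tends to zero. By \eqref{eq:decay}, so does the part of the norm in \eqref{eq:model} that comes from $\max\{|l|,|x_2|\}>R/2$. There is consequently a node $x=(l,x_2,0)$ with $|x|\leq R/2$ and
\begin{equation*}
|(S^nv)(x)|\geq cR^{-1}\lambda^{-3/2}\,\ee^{2c_0n}.
\end{equation*}
The restriction of $v$ to the nodes of $\Omega$ has norm at most $C\delta^{-3/2}$. All powers of $\delta$ are absorbed by $\ee^{c_0n}$, and the theorem follows.
\end{proof}

Theorem~\ref{thm:smooth} relies on the stencil \eqref{eq:Aj}. We do not know whether a boundary fitted stencil makes the Douglas scheme unconditionally stable on convex domains.

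\section{Applications}\label{sec:appl}

The two examples below show what the instability means for the two classical uses of ADI schemes.

\begin{ex}\label{ex:heat}{\rm
Apply the Douglas scheme to the heat equation on the domain \eqref{eq:boxes}, with $f=0$ and $h=\delta=1/N$. This is the natural coupling, as the scheme is formally of second order in both time and space. By Theorem~\ref{thm:boxes}, the numerical solution operator at time $t=1$ satisfies
\begin{equation*}
\norm{S^N}\geq(c\sqrt N)^N.
\end{equation*}
Smoothness of the data does not prevent this growth. Let $\mathcal X$ be the Fr\'echet space of the functions in $C^\infty(\RR^3)$ that vanish outside $\Omega$. All nodes have distance at least $\delta$ from the boundary. A sum of bump functions therefore extends any grid function $v$ to an element of $\mathcal X$ whose $C^k$ norm is at most $C_kN^k\norm v$. Hence the maps $\eta\mapsto\ee^{-N}S^N(\eta|_{\Omega_\delta})$ are not equicontinuous on $\mathcal X$. By the Banach--Steinhaus theorem,
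\begin{equation*}
\limsup_{N\to\infty}\ \ee^{-N}\norm{S^N(\eta|_{\Omega_\delta})}=\infty
\end{equation*}
for all $\eta$ in a residual subset of $\mathcal X$. The scheme thus diverges in exact arithmetic for generic initial values, even though these satisfy all compatibility conditions. In particular, the convergence theorem for mild solutions in \cite{HH,LIO} has no mesh independent analogue for the three-dimensional scheme \eqref{eq:ADI}.
}\end{ex}

\begin{ex}\label{ex:poisson}{\rm
The recursion \eqref{eq:ADI} also serves as an iterative solver for the Poisson equation $Au+f=0$, with $h$ as an acceleration parameter \cite{DOU,DR}. In two dimensions the Peaceman--Rachford iteration converges on every grid for every fixed $h>0$. In three dimensions, Theorem~\ref{thm:boxes} shows that the iteration diverges on \eqref{eq:boxes} for every $\theta>0$ and $h\leq1$, as soon as the grid is fine enough.

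One may try to repair this by running through a finite cycle of parameters, by changing the order of the directions from one sweep to the next, or by under-relaxation. However,
\begin{equation*}
(I+hM_1A)(I+hM_2A)=I+h\bigl(M_1+M_2+M_1\,hA\,M_2\bigr)A,
\end{equation*}
so a complete cycle satisfies Assumption 1, with $h=1$ and the parameters absorbed into the coefficients. By Theorem~\ref{thm:barrier}, every fixed cycle of this kind diverges on all sufficiently fine grids of some finite union of boxes.
}\end{ex}

\begin{thebibliography}{99}

\bibitem{AKM} {\sc P.~Angot, J.~Keating, and P.~D. Minev}, {\em A direction splitting algorithm for incompressible flow in complex geometries}, Comput. Methods Appl. Mech. Engrg., 217--220 (2012), pp.~111--120.

\bibitem{CHE} {\sc C.~Chen, B.~He, Y.~Ye, and X.~Yuan}, {\em The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent}, Math. Program., 155 (2016), pp.~57--79.

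\bibitem{COM} {\sc J.~M. Combes and L.~Thomas}, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., 34 (1973), pp.~251--270.

\bibitem{DOU} {\sc J.~Douglas, Jr.}, {\em Alternating direction methods for three space variables}, Numer. Math., 4 (1962), pp.~41--63.

\bibitem{DG} {\sc J.~Douglas, Jr. and J.~E. Gunn}, {\em A general formulation of alternating direction methods. I. Parabolic and hyperbolic problems}, Numer. Math., 6 (1964), pp.~428--453.

\bibitem{DR} {\sc J.~Douglas, Jr. and H.~H. Rachford, Jr.}, {\em On the numerical solution of heat conduction problems in two and three space variables}, Trans. Amer. Math. Soc., 82 (1956), pp.~421--439.

\bibitem{DYA} {\sc E.~G. D'yakonov}, {\em Difference schemes with a separable operator for general second order parabolic equations with variable coefficients}, USSR Comput. Math. Math. Phys., 4:2 (1964), pp.~92--110.

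\bibitem{GHH} {\sc S.~Gonz\'alez-Pinto, E.~Hairer, and D.~Hern\'andez-Abreu}, {\em Power boundedness in the maximum norm of stability matrices for ADI methods}, BIT, 61 (2021), pp.~805--827.

\bibitem{GH} {\sc S.~Gonz\'alez-Pinto and D.~Hern\'andez-Abreu}, {\em Convergence in the maximum norm of ADI-type methods for parabolic problems}, arXiv:2102.12229, 2021.

\bibitem{HH} {\sc E.~Hansen and E.~Henningsson}, {\em A convergence analysis of the Peaceman--Rachford scheme for semilinear evolution equations}, SIAM J. Numer. Anal., 51 (2013), pp.~1900--1910; arXiv:1512.05925.

\bibitem{HW} {\sc K.~J. in~'t Hout and B.~D. Welfert}, {\em Unconditional stability of second-order ADI schemes applied to multi-dimensional diffusion equations with mixed derivative terms}, Appl. Numer. Math., 59 (2009), pp.~677--692.

\bibitem{HUN} {\sc W.~Hundsdorfer}, {\em A note on stability of the Douglas splitting method}, Math. Comp., 67 (1998), pp.~183--190.

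\bibitem{HV1} {\sc W.~Hundsdorfer and J.~G. Verwer}, {\em Stability and convergence of the Peaceman--Rachford ADI method for initial-boundary value problems}, Math. Comp., 53 (1989), pp.~81--101.

\bibitem{HV2} {\sc W.~Hundsdorfer and J.~G. Verwer}, {\em Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations}, Springer,  Berlin, 2003.

\bibitem{LIO} {\sc P.~L. Lions and B.~Mercier}, {\em Splitting algorithms for the sum of two nonlinear operators}, SIAM J. Numer. Anal., 16 (1979), pp.~964--979.

\bibitem{PEA} {\sc D.~W. Peaceman and H.~H. Rachford, Jr.}, {\em The numerical solution of parabolic and elliptic differential equations}, J. Soc. Indust. Appl. Math., 3 (1955), pp.~28--41.

\bibitem{RYU} {\sc E.~K. Ryu}, {\em Uniqueness of DRS as the 2 operator resolvent-splitting and impossibility of 3 operator resolvent-splitting}, Math. Program., 182 (2020), pp.~233--273.

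\bibitem{SAM} {\sc A.~A. Samarskii}, {\em The Theory of Difference Schemes}, Marcel Dekker, New York, 2001.

\bibitem{ZHY} {\sc H.~Zhou, M.~Huang, and W.~Ying}, {\em ADI schemes for heat equations with irregular boundaries and interfaces in 3D with applications}, arXiv:2309.00979, 2023.

\end{thebibliography}

\end{document}
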